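\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\DeclareMathOperator*{\avg}{avg}

\title[Noncommuting kernels at the weak-$L_1$ endpoint]{Calder\'on-Zygmund theory with noncommuting kernels at the weak-$L_1$ endpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
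We split an integrable operator-valued function into a column part and a row part on which left and right Calder\'on-Zygmund operators with noncommuting kernels satisfy a weak type $(1,1)$ estimate. The only regularity needed is that the H\"ormander constants of the kernels satisfy $\int_2^\infty C_\lambda\,d\lambda/\lambda<\infty$, which holds for all standard kernels. We then show that this decay is optimal. In particular, the estimate fails under the H\"ormander condition alone.
\end{abstract}

\maketitle

\section*{Introduction}

Semicommutative Calder\'on-Zygmund theory deals with singular integrals acting on functions with values in a von Neumann algebra. Fix a von Neumann algebra $\M$ with separable predual and a normal semifinite faithful trace $\tau$. We work in $\A=L_\infty(\R^d)\overline\otimes\M$ with the trace $\varphi=\int\otimes\,\tau$, so that $L_p(\A)=L_p(\R^d;L_p(\M))$ for $1\le p<\infty$. An $\M$-valued kernel can act on either side of the function,
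\[
T_cf(x)=\int K(x,y)f(y)\,dy,\qquad T_rf(x)=\int f(y)K(x,y)\,dy .
\]
These operators are assumed to be bounded on $L_2(\A)$, and their regularity is measured by the \emph{H\"ormander constants}
\begin{equation}\label{eq:H}\tag{H}
C_\lambda=\sup_{y\ne y'}\int_{|x-y|\ge\lambda|y-y'|}\|K(x,y)-K(x,y')\|_\M\,dx,\qquad\lambda\ge2 .
\end{equation}

For scalar kernels, the weak type $(1,1)$ inequality was proved by Parcet \cite{P09} under Lipschitz regularity. The proof was simplified in \cite{C18}, and the regularity was lowered in \cite{CCP22,LX25}. Recently Hong, Wang, Wang and Xu \cite{HWWX26} reached the H\"ormander condition for scalar convolution kernels.

When the kernel does not commute with the function, $T_c$ may be unbounded on $L_p(\A)$ for $p\neq2$ \cite[Section 6.1]{P09}. Hong, L\'opez-S\'anchez, Martell and Parcet \cite{HLMP14} proposed the following substitute for the weak type $(1,1)$ inequality:
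\begin{equation}\label{eq:W}\tag{W}
\inf_{f=f_c+f_r}\|T_cf_c\|_{1,\infty}+\|T_rf_r\|_{1,\infty}\le C\|f\|_1 .
\end{equation}
They proved it for perfect dyadic operators and cancellative Haar shifts. For standard kernels they obtained an $\mathrm H_1$-$L_1$ estimate on Mei's Hardy space \cite{M07}, and \eqref{eq:W} was left open. Cano-M\'armol and Ricard \cite{CR23} proved that $T_c$ maps $\mathrm H_1^c(\A)$ into $L_1(\A)$ as soon as one $C_\lambda$ is finite, and pointed to the difficulty of handling such kernels in weak-$L_1$. The later endpoint results for noncommuting kernels that we know of \cite{CM25,FHW23} also concern Hardy spaces or $\mathrm{BMO}$.

Our purpose is to pass from the Hardy space to $L_1(\A)$, and to find how much regularity this costs. We prove in Theorem \ref{thm:main} that \eqref{eq:W} holds whenever
\begin{equation}\label{eq:D}\tag{D}
\int_2^\infty C_\lambda\,\frac{d\lambda}{\lambda}<\infty ,
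\end{equation}
with a splitting that depends on $f$ only. Standard kernels satisfy $C_\lambda=O(\lambda^{-\gamma})$ for some $\gamma>0$, so this settles the case left open in \cite{HLMP14}. No size condition and no regularity in $x$ are needed.

In view of \cite{CR23} and of the classical theory, one would expect the H\"ormander condition to suffice. It does not, and \eqref{eq:D} is the exact threshold. Let $d=1$ and let $\Omega>0$ be nonincreasing with $\lambda\Omega(\lambda)$ nondecreasing. Theorems \ref{thm:main} and \ref{thm:counter} together give
\[
\text{\eqref{eq:W} holds whenever }C_\lambda=O(\Omega(\lambda))
\quad\Longleftrightarrow\quad\int_2^\infty\Omega(\lambda)\,\frac{d\lambda}\lambda<\infty .
\]
The counterexample defeats every splitting, including those chosen in terms of the operators. The obstruction is that one splitting has to serve all heights of the distribution function. If the splitting may depend on the height, then $C_2<\infty$ and $\int_2^\infty C_\lambda\,d\lambda/(\lambda\log\lambda)<\infty$ suffice (Theorem \ref{thm:height}).

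Our main tool is the Calder\'on-Zygmund decomposition of Cadilhac, Conde-Alonso and Parcet \cite{CCP22}. We show that the difference of its good parts at two consecutive heights is a sum of column and row atoms in the sense of \cite{CR23}. Cutting martingale differences by predictable projections is a technique from \cite{PR06,HLMP14}. Summing atoms over all heights, with larger dilations at larger heights, comes from the weak $\mathrm H_1$ theory of Fefferman and Soria \cite{FS86}. The counterexample starts from the unboundedness of the triangular projection on the trace class \cite{KP70} and repeats it along a Cantor set.

Section 1 fixes the terminology. The splitting is built in Section 2 and the weak type estimates are proved in Section 3. Section 4 contains the counterexample, except for one martingale lemma which is proved in the appendix.

\section{Left/right Calder\'on-Zygmund operators}

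Distances in $\R^d$ are taken in the sup norm. For a cube $Q$ of side $\ell(Q)$, $cQ$ is the concentric cube of side $c\ell(Q)$. The constants implicit in $\lesssim$ depend only on $d$. We write $\varphi\{|x|>t\}$ for the trace of the spectral projection $\chi_{(t,\infty)}(|x|)$, and $\|x\|_{1,\infty}=\sup_{t>0}t\,\varphi\{|x|>t\}$. Recall that $x$ and $x^*$ have the same distribution function and that
\begin{equation}\label{eq:subadd}
\varphi\{|x+y|>s+t\}\le\varphi\{|x|>s\}+\varphi\{|y|>t\},\qquad s,t\ge0 .
\end{equation}
With Chebyshev's inequality, this gives for any projection $e\in\A$
\begin{equation}\label{eq:three}
\varphi\{|x+y|>t\}\le\frac{4}{t^2}\|x\|_2^2+\frac2t\|y(1-e)\|_1+\varphi(e).
\end{equation}
Our test functions form the space $\mathcal S$ of compactly supported elements of $L_1(\A)\cap\A$. The operators are those of \cite{CR23}.

\begin{definition}
A bounded operator $T$ on $L_2(\A)$ is a \emph{left Calder\'on-Zygmund operator} if there is a weak$^*$ measurable $\M$-valued kernel $K$, locally bounded off the diagonal, such that for every $f\in L_2(\A)$ supported in a closed cube $Q$:
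\begin{itemize}
\item $T(fh)=T(f)h$ for all $h\in\M$;
\item $Tf(x)=\int K(x,y)f(y)\,dy$ for almost every $x\notin Q$.
\end{itemize}
We write $\|T\|$ for its norm on $L_2(\A)$ and $C_\lambda(T)$ for the constants \eqref{eq:H}. We call $T$ a \emph{right} Calder\'on-Zygmund operator if $f\mapsto T(f^*)^*$ is a left one, and then $C_\lambda(T)$ refers to the latter.
\end{definition}

The kernel enters the positive results only through the next lemma.

\begin{lemma}\label{lem:tail}
Let $T$ be a left Calder\'on-Zygmund operator. Let $a\in L_1(\A)\cap L_2(\A)$ be supported in a cube $Q$, with $\int a=0$ and $a=a\pi$ for a projection $\pi\in\M$. If $e\in\A$ is a projection such that $e(x)\ge\pi$ whenever $\dist(x,Q)<\lambda\ell(Q)$, then
\[
\|T(a)(1-e)\|_1\le C_\lambda(T)\,\|a\|_1 .
\]
\end{lemma}

\begin{proof}
Since $T(a)=T(a)\pi$, the function $T(a)(1-e)$ vanishes where $\dist(x,Q)<\lambda\ell(Q)$. For almost every other $x$,
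\[
Ta(x)=\frac1{|Q|}\int_Q\int_Q\big(K(x,y)-K(x,y')\big)a(y)\,dy\,dy',
\]
and $|x-y|\ge\lambda|y-y'|$ in this integral. Take the norm in $L_1(\M)$ and integrate in $x$.
\end{proof}

\section{Column/row decomposition of integrable functions}

For $k\in\Z$, let $\E_k$ be the conditional expectation given by the dyadic cubes of side $2^{-k}$, and put $\Delta_k=\E_k-\E_{k-1}$ and $f_k=\E_kf$. Every $u\in L_2(\A)$ is the orthogonal sum of the $\Delta_ku$.

A \emph{stopping sequence} is a decreasing sequence of projections $q_k=\E_kq_k$ with $q_k=1$ for $k$ small enough. We always write
\[
q=\bigwedge_kq_k,\qquad p_k=q_{k-1}-q_k=\sum_{\ell(Q)=2^{-k}}\chi_Q\,\pi_Q ,
\]
where the $\pi_Q$ are projections in $\M$. Thus $\sum_Q|Q|\tau(\pi_Q)=\varphi(1-q)$.

Let $f\in\mathcal S$ be positive and $t>0$. Cuculescu's construction \cite{Cu71} (see \cite[Section 1]{CCP22}) provides a stopping sequence, equal to $1$ if $t\ge\|f\|_\infty$, such that
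\begin{equation}\label{eq:cuc}
q_kf_kq_k\le t,\qquad q_kf_kp_k=0,\qquad\varphi(1-q)\le\|f\|_1/t .
\end{equation}
By \cite[(1.1) and Lemma 1.1]{CCP22}, the function $g=qfq+\sum_kp_kf_kp_k$ satisfies $\|g\|_1\le\|f\|_1$, $\|g\|_\infty\le2^dt$ and
\begin{equation}\label{eq:CZ}
f=g+\sum_kp_k(f-f_k)p_k+b+b^*,\qquad b=\sum_kq_k(f-f_k)p_k .
\end{equation}
Both series converge in $L_2(\A)$, since their terms are orthogonal and have norm at most $\|f\|_\infty\|p_k\|_2$.

\begin{lemma}\label{lem:CZ}
For $f\in\mathcal S$ and $t>0$ there are a function $g$ and a stopping sequence with
\[
\|g\|_1\le2\|f\|_1,\qquad\|g\|_2^2\le2^{d+3}t\|f\|_1,\qquad\varphi(1-q)\le2\|f\|_1/t,
\]
and $q_{k-1}\Delta_k(f-g)q_{k-1}=0$ for all $k$. If $t\ge\|f\|_\infty$, then $g=f$.
\end{lemma}

\begin{proof}
Suppose first that $f\ge0$ and use \eqref{eq:CZ}. The terms of index $j\ge k$ are annihilated by $\E_j$, hence by $\Delta_k$. Those of index $j<k$ have a factor $p_j$ on one side, which can be pulled out of $\Delta_k$ and is orthogonal to $q_{k-1}$. This proves the identity. A general $f$ is a combination, with coefficients $\pm1,\pm\mathrm i$, of four positive elements of $\mathcal S$ which are bounded by $\|f\|_\infty$ and whose $L_1$-norms add up to at most $2\|f\|_1$. Take the same combination of the four good parts, and the infimum of the four stopping sequences.
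\end{proof}

\begin{definition}
A function $u\in L_2(\A)$ is a \emph{column block of size $s$} if it is an orthogonal sum $u=\sum_Qa_Q$ over the dyadic cubes, where $a_Q$ is supported in $Q$, $\int a_Q=0$, and $a_Q=a_Q\pi_Q$ for projections $\pi_Q\in\M$ with $\sum_Q|Q|\tau(\pi_Q)\le s$.
\end{definition}

Each $a_Q$ is a multiple of a $c$-atom of \cite{CR23}. By the H\"older and Cauchy-Schwarz inequalities,
\begin{equation}\label{eq:block}
\|u\|_1\le\sum_Q\|a_Q\|_1\le\sum_Q\|a_Q\|_2\big(|Q|\tau(\pi_Q)\big)^{1/2}\le s^{1/2}\|u\|_2 .
\end{equation}

\begin{lemma}\label{lem:split}
Let $(q_k)$ be a stopping sequence with $\varphi(1-q)\le s$, and let $u\in L_2(\A)$ satisfy $q_{k-1}(\Delta_ku)q_{k-1}=0$ for all $k$. Then $u=u^c+u^r$, where $u^c$ and $(u^r)^*$ are column blocks of size $s$ with $L_2$-norm at most $\|u\|_2$. In particular $\|u\|_1\le2s^{1/2}\|u\|_2$.
\end{lemma}

\begin{proof}
Put $u^c=\sum_k(\Delta_ku)(1-q_{k-1})$ and $u^r=\sum_k(\Delta_ku)q_{k-1}$. The summands are martingale differences, so $\|u^c\|_2^2+\|u^r\|_2^2=\|u\|_2^2$. Let $z$ be $u^c$ or $(u^r)^*$. Then $(\Delta_kz)q_{k-1}=0$ for all $k$, in the second case by the hypothesis. It follows that $zq=0$ and that $\E_k(zp_k)=\sum_{j\le k}(\Delta_jz)p_k=0$. Hence $z=\sum_kzp_k=\sum_Q\chi_Qz\pi_Q$ is a column block of size $s$.
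\end{proof}

\begin{proposition}\label{prop:split}
Every $f\in\mathcal S$ can be written as $f=f_c+f_r$, where each of $f_c$ and $f_r^*$ has the form $\sum_{n\in\Z}z_n$, with $z_n=0$ for large $n$, and $z_n$ is a column block of size $3\cdot2^{-n}\|f\|_1$ satisfying $\|z_n\|_2^2\lesssim2^n\|f\|_1$.
\end{proposition}

\begin{proof}
Let $g^{(n)}$ and $(q_k^{(n)})_k$ be given by Lemma \ref{lem:CZ} with $t=2^n$, and put $u_n=g^{(n+1)}-g^{(n)}$. Then $\|u_n\|_2^2\lesssim2^n\|f\|_1$, $u_n=0$ for large $n$, and $f=\sum_nu_n$ in $L_2(\A)$. Since $u_n=(f-g^{(n)})-(f-g^{(n+1)})$, Lemma \ref{lem:split} applies to $u_n$ and the stopping sequence $q_k^{(n)}\wedge q_k^{(n+1)}$, with $s=3\cdot2^{-n}\|f\|_1$. Take $f_c=\sum_nu_n^c$ and $f_r=\sum_nu_n^r$. These series converge absolutely in $L_2(\A)$.
\end{proof}

\section{Weak type estimates with operator-valued kernels}

For a left or right Calder\'on-Zygmund operator, put
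\[
[T]=\|T\|+\int_2^\infty C_\lambda(T)\,\frac{d\lambda}\lambda .
\]

\begin{theorem}\label{thm:main}
Every $f\in\mathcal S$ has a decomposition $f=f_c+f_r$ in $L_2(\A)$ such that
\[
\|T_cf_c\|_{1,\infty}\lesssim[T_c]\,\|f\|_1\qquad\text{and}\qquad\|T_rf_r\|_{1,\infty}\lesssim[T_r]\,\|f\|_1
\]
for every left Calder\'on-Zygmund operator $T_c$ and every right one $T_r$.
\end{theorem}

\begin{proof}
We use the decomposition of Proposition \ref{prop:split}. By taking adjoints, it is enough to estimate $Tz$, where $T$ is a left operator and $z=\sum_nz_n$ is as in that proposition. We may assume that $[T]=1$ and consider only heights $t=2^{n_0}$ with $n_0\in\Z$. Write $z=z'+z''$ with $z'=\sum_{n\le n_0}z_n$. Then
\[
\|Tz'\|_2^2\lesssim t\|f\|_1 .
\]
For $i\ge1$, let $z_{n_0+i}=\sum_Qa_{i,Q}$ be the decomposition of the block, with projections $\pi_{i,Q}$. By \eqref{eq:block}, $\sum_Q\|a_{i,Q}\|_1\lesssim\|f\|_1$ for each $i$. Set $\lambda_i=2^{1+i/(2d)}$ and
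\[
e=\bigvee_{i\ge1}\bigvee_Q\chi_{3\lambda_iQ}\,\pi_{i,Q}.
\]
The trace of this projection satisfies
\[
\varphi(e)\le\sum_{i\ge1}(3\lambda_i)^d\,3\cdot2^{-n_0-i}\|f\|_1\lesssim\|f\|_1/t .
\]
Lemma \ref{lem:tail} applies to $a_{i,Q}$ with $\lambda=\lambda_i$. As $T$ is continuous on $L_2(\A)$ and $C_\lambda(T)$ is nonincreasing in $\lambda$, we obtain
\[
\|T(z'')(1-e)\|_1\le\sum_{i\ge1}C_{\lambda_i}(T)\sum_Q\|a_{i,Q}\|_1\lesssim\|f\|_1\int_2^\infty C_\lambda(T)\frac{d\lambda}{\lambda}\le\|f\|_1 .
\]
Now \eqref{eq:three} gives $t\,\varphi\{|Tz|>t\}\lesssim\|f\|_1$.
\end{proof}

\begin{remark}
Suppose that $\|K(x,y)-K(x,y')\|_\M\le\omega\big(\frac{|y-y'|}{|x-y|}\big)|x-y|^{-d}$ for $|x-y|\ge2|y-y'|$. Then $C_\lambda\lesssim\int_0^{1/\lambda}\omega(s)\frac{ds}s$, so the theorem applies when $\int_0^{1/2}\omega(s)\log\frac1s\,\frac{ds}s<\infty$.
\end{remark}

\begin{remark}
Any $f\in L_1(\A)$ is a sum $\sum_{j\ge0}f^{(j)}$ with $f^{(j)}\in\mathcal S$ and $\|f^{(j)}\|_1\le2\cdot4^{-j}\|f\|_1$. By \eqref{eq:subadd}, $\|\sum_jx_j\|_{1,\infty}\le\sum_j2^{j+1}\|x_j\|_{1,\infty}$. The identity is a Calder\'on-Zygmund operator with zero kernel, so both $f_c=\sum_jf_c^{(j)}$ and $\sum_jT_cf_c^{(j)}$ converge in $L_{1,\infty}(\A)$ when $[T_c]<\infty$. If $T_cf_c$ is understood as the latter sum, and similarly for rows, Theorem \ref{thm:main} holds on all of $L_1(\A)$.
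\end{remark}

At a single height much less decay is needed. The terms of $b$ in \eqref{eq:CZ} cannot be summed one by one in $L_1(\A)$, so we regroup them along dyadic blocks of generations. The bound $\|q_kf_k^{1/2}\|_\infty\le t^{1/2}$ is used as in \cite{CCP22,HWWX26}.

\begin{theorem}\label{thm:height}
For $f\in\mathcal S$ and $t>0$ there is a decomposition $f=f_c+f_r$ in $L_2(\A)$ such that
\[
\varphi\{|T_cf_c|>t\}+\varphi\{|T_rf_r|>t\}\lesssim\|f\|_1/t
\]
whenever $T_c$ is a left and $T_r$ is a right Calder\'on-Zygmund operator, both satisfying $\|T\|+\sum_{j\ge0}C_{2^{2^j}}(T)\le1$.
\end{theorem}

\begin{proof}
We may assume that $f\ge0$. With the notation of \eqref{eq:CZ}, take $f_r=b^*$ and $f_c=f-b^*$. Let $e=\bigvee_Q\chi_{5Q}\pi_Q$, so that $\varphi(e)\le5^d\|f\|_1/t$, and let $T$ be a left operator as in the statement. We have $\|Tg\|_2^2\lesssim t\|f\|_1$. Lemma \ref{lem:tail} with $\lambda=2$, applied on each cube of side $2^{-k}$, gives
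\[
\sum_k\big\|T\big(p_k(f-f_k)p_k\big)(1-e)\big\|_1\le2\sum_k\varphi(p_kf)\le2\|f\|_1 .
\]
By \eqref{eq:three}, both estimates will follow from $\|T(b)(1-e)\|_1\le4\|f\|_1$.

For $j\ge0$, partition $\Z$ into the intervals $I=(a2^j,(a+1)2^j]$, $a\in\Z$, and put $n_j(k)=\max I+2^j-1$ for $k\in I$. Define
\[
b^{(j)}=\sum_kq_{n_j(k)}\big(f-f_{n_j(k)}\big)p_k .
\]
Then $b^{(0)}=b$, and $b^{(j)}\to0$ in $L_2(\A)$ by orthogonality and dominated convergence. Fix $j$. On an interval $I$ of length $2^j$, the functions $n_j$ and $n_{j+1}$ take constant values $n$ and $n'$, with $n<n'\le n+2^{j+1}$. Writing $p_I=\sum_{k\in I}p_k$, we get $b^{(j)}-b^{(j+1)}=\sum_Ib_I$, where
\[
b_I=q_n(f-f_n)p_I-q_{n'}(f-f_{n'})p_I=(q_n-q_{n'})fp_I-q_nf_np_I+q_{n'}f_{n'}p_I .
\]
The first expression shows that $\E_nb_I=0$. In the second, H\"older's inequality and \eqref{eq:cuc} give
\begin{align*}
\|(q_n-q_{n'})fp_I\|_1&\le\varphi\big((q_n-q_{n'})f\big)^{1/2}\varphi(p_If)^{1/2},\\
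\|q_nf_np_I\|_1&\le\|q_nf_n^{1/2}\|_\infty\|f_n^{1/2}p_I\|_2\|p_I\|_2\le\big(t\varphi(p_I)\big)^{1/2}\varphi(p_If)^{1/2},
\end{align*}
and the last bound also holds with $n'$ in place of $n$. As $I$ varies, each integer lies in at most two of the intervals $(n,n']$. Therefore $\sum_I\|b_I\|_1\le4\|f\|_1$ by Cauchy-Schwarz.

Let $R$ be a dyadic cube of side $2^{-n}$ and let $Q$ be its ancestor of side $2^{-\max I}$. Then $2^{2^j}\ell(R)=2\ell(Q)$. The value of $p_I$ on $Q$ is a sum of projections $\pi_{Q'}$ with $Q'\supset Q$, so it is dominated by $e(x)$ for $x\in5Q$. Hence Lemma \ref{lem:tail} applies to $\chi_Rb_I$ with $\lambda=2^{2^j}$. Summing over $R$, $I$ and $j$ gives $\|T(b)(1-e)\|_1\le4\|f\|_1\sum_jC_{2^{2^j}}(T)$.
\end{proof}

An operator with a scalar kernel can be used on both parts, so the splitting disappears from the conclusion.

\begin{corollary}\label{cor:scalar}
Let $T$ be a scalar Calder\'on-Zygmund operator on $L_2(\R^d)$, not necessarily a convolution, with $\sum_{j\ge0}C_{2^{2^j}}(T)<\infty$. Then $T\otimes\mathrm{id}_\M$ is of weak type $(1,1)$, uniformly in $\M$.
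\end{corollary}

\section{A counterexample}

From now on $d=1$, and $\Omega:[2,\infty)\to(0,1]$ satisfies
\begin{equation}\label{eq:Omega}
\Omega\text{ is nonincreasing},\quad\lambda\Omega(\lambda)\text{ is nondecreasing},\quad\int_2^\infty\Omega(\lambda)\frac{d\lambda}\lambda=\infty .
\end{equation}
The choice $\Omega=1$ corresponds to the H\"ormander condition.

\subsection{One stage}
We write $\tr$ for the normalized trace of a matrix algebra. For a positive operator $x$, $x\wedge t$ is $\min(x,t)$ in the sense of functional calculus. Given $N\ge2$ and $j\in\Z$, let
\[
v_j=\big(\exp(2\pi\mathrm i\,2^{k-1-N}j)\big)_{k=1}^N\in\C^N,\qquad\rho_j=v_jv_j^*\in M_N .
\]
Then $\tr\rho_j=1$, and the average of $\rho_j$ over $2^N$ consecutive integers is the identity. Moreover, $\rho_{\sigma+j}$ is the conjugate of $\rho_j$ by a diagonal unitary that depends only on $\sigma$.

A function on $\{0,\dots,2^N-1\}$ is identified with the step function on $\R$ that takes its $j$-th value on $[j2^{-N},(j+1)2^{-N})$ and vanishes off $[0,1)$. We use the column square function $S(u)=\big(\sum_{k=1}^N|\Delta_ku|^2\big)^{1/2}$. The following lemma says that a good column/row splitting of $j\mapsto\rho_j$ must be large in $L_1$. It is proved in Appendix \ref{app}.

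\begin{lemma}\label{lem:stage}
For every $A\ge1$ there is $N\ge2$ with the following property. Let $\mathcal N$ be any matrix algebra, give $M_N\otimes\mathcal N$ its normalized trace, and put $\rho(j)=\rho_j\otimes1$. Then no function $F:\{0,\dots,2^N-1\}\to M_N\otimes\mathcal N$ satisfies both
\begin{gather*}
\varphi(|F|\wedge8^N)\le A,\\
\varphi\big(S(F)\wedge N^2\big)+\varphi\big(S((\rho-F)^*)\wedge N^2\big)\le A\log N .
\end{gather*}
\end{lemma}

Our function will repeat $\rho$ at $n$ successive stages, and will concentrate on tiny intervals after each stage. The operator will have three parts. The first records the square functions. The second detects the $L_1$-norm of the portion of $f_c$ that concentrates together with $f$. The third collects the remaining portion of $f_c$, from all the stages, at one common height.

\subsection{The function and the operator}
Fix $N\ge2$ and $n\ge1$, and put
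\[
m=3N,\qquad P=2^{N+1},\qquad\Lambda=2^{m+2}P,\qquad H=N\Lambda/P .
\]
For $0\le i<n$, put
\[
h_i=\Lambda^{-i}/P,\qquad\kappa_i=P^{i+1}N^{-i},\qquad\omega_i=\Omega(\Lambda^{2i+2})/m ,
\]
and note that $\kappa_ih_i=H^{-i}\le1$. Let $\M=M_{N+1}\otimes M_N^{\otimes n}$, with the usual trace on the first factor and normalized traces on the others. The first factor has matrix units $e_{kl}$, $0\le k,l\le N$, and we set $\gamma_k=(e_{k0}+e_{0k})\otimes1$ for $1\le k\le N$.

We index intervals by words $w$ in the alphabet $\{0,\dots,P-1\}$. Start from $I_\emptyset=[0,1)$. If $w$ has length $|w|=i<n$, cut $I_w$ into $P$ consecutive intervals $J_{w,l}$, $0\le l<P$, of equal length, and put $I_{wl}=2^{-m-2}J_{w,l}$. Thus $|I_w|=\Lambda^{-i}$ and $|J_{w,l}|=h_i$. For $w=l_1\cdots l_i$, write $v_w=v_{l_1}\otimes\cdots\otimes v_{l_i}$ and $\rho_w=v_wv_w^*$. Our function is
\[
f=\sum_{|w|=n}\frac{\chi_{I_w}}{P^n|I_w|}\,e_{00}\otimes\rho_w .
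\]
It is a positive element of $\mathcal S$ with $\|f\|_1=1$.

For an interval $J$, let $\psi_J$ be the continuous function equal to $1$ on $\frac12J$, equal to $0$ off $\frac32J$, and affine in between. Put $\psi^s_{w,l}=\psi_{2^{-s}J_{w,l}}$ for $0\le s\le m$. The sets $U_i=\bigcup_{|w|=i}2I_w$ are disjoint unions and decrease with $i$. For $|w|=i$, the following facts are immediate.
\begin{itemize}
\item[(a)] $\psi^s_{w,l}$ equals $1$ on $2I_{wl}$. It vanishes on the rest of $U_{i+1}$ and outside $2I_w$.
\item[(b)] $\psi^s_{w,l}$ is Lipschitz with constant $2^{s+1}/h_i\le\Lambda^{i+1}/2$.
\item[(c)] For fixed $i$ and $s$, at most two of the $\psi^s_{w,l}$ are nonzero at any point.
\end{itemize}
Since the $\rho_l$ average to the identity, (a) gives
\begin{equation}\label{eq:fmass}
\int f\psi^s_{w,l}=P^{-i-1}\,e_{00}\otimes\rho_w\otimes\rho_l\otimes1 .
\end{equation}

We now define $T=T_1+T_2+T_3$. In the list below, $w$ runs over the words of length $i<n$, and each $T_\alpha g$ vanishes outside the sets mentioned.
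\begin{enumerate}
\item Cut the left quarter of each $J_{w,l}$ into $2^N$ equal pieces, numbered from $0$. For $0\le\sigma,j<2^N$, let $E_{w,\sigma,j}$ be the piece number $\sigma$ of $J_{w,\sigma+j}$. On this set,
\[
T_1g=\sum_{k=1}^N\gamma_k\,\Delta_kG_{w,\sigma}(j),\qquad\text{where}\quad G_{w,\sigma}(j)=\frac1{h_i}\int g\,\psi^0_{w,\sigma+j}.
\]
\item On the right quarter of $2^{-s}J_{w,l}$, for $0\le s\le m$,
\[
T_2g=\frac{2^s}{h_i}\int g\,\psi^s_{w,l}.
\]
\item Choose disjoint intervals $D^s_{w,l}\subset[2\Lambda^{i+1},3\Lambda^{i+1}]$, $1\le s\le m$, of length $\omega_i/\kappa_i$. This is possible because their total length, for fixed $i$, is at most $N^i$. On $D^s_{w,l}$,
\[
T_3g=\kappa_i\int g\,(\psi^0_{w,l}-\psi^s_{w,l}).
\]
\end{enumerate}
All these sets are pairwise disjoint up to endpoints. We have $Tg(x)=\int K(x,y)g(y)\,dy$ for a bounded kernel $K=K_1+K_2+K_3$ with self-adjoint values. The right operator with the same kernel is therefore $g\mapsto T(g^*)^*$.

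\begin{lemma}\label{lem:regular}
We have $\|T\|\lesssim1$ and $C_\lambda(T)\lesssim\Omega(\lambda)+1/\lambda$, uniformly in $N$ and $n$.
\end{lemma}

\begin{proof}
Let $\mu$ be the uncentered Hardy-Littlewood maximal function of $\|g(\cdot)\|_{L_2(\M)}$. Then $\|\frac1{|J|}\int g\psi_J\|_2\le\frac32\inf_J\mu$ for every interval $J$, which bounds $T_2$. The $\gamma_k\Delta_kG_{w,\sigma}$ are martingale differences and $\|\gamma_k\|=1$, so
\[
\|T_1g\|_2^2\le\sum_{w,\sigma,j}|E_{w,\sigma,j}|\,\|G_{w,\sigma}(j)\|_2^2\le\frac94\int\mu^2\lesssim\|g\|_2^2 .
\]
Let $K_{3,i}$ be the part of $K_3$ coming from the words of length $i$. By (a), it vanishes unless $y\in U_i\setminus U_{i+1}$. So at most one $i$ contributes for each $y$, and by (c)
\begin{equation}\label{eq:K3}
\int|K_{3,i}(x,y)|\,dx\le2m\omega_i=2\Omega(\Lambda^{2i+2})\le2 .
\end{equation}
Also $\int|K_3(x,y)|\,dy\le2\max_i\kappa_ih_i\le2$. Schur's test gives $\|T_3\|\le2$.

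To estimate $C_\lambda$, fix $y\ne y'$ and put $\delta=|y-y'|$. If $|x-y|\ge\lambda\delta$, then $|x-y'|\ge\lambda\delta/2$. Hence a kernel supported within distance $2r$ of the diagonal contributes to the integral in \eqref{eq:H} only if $r\ge\lambda\delta/4$.

For $K_3$, at most two values of $i$ contribute. The kernel $K_{3,i}$ is supported within distance $4\Lambda^{i+1}$ of the diagonal, so we may assume that $\delta\le8\Lambda^{i+1}/\lambda$. By \eqref{eq:K3}, (b) and (c), its contribution is at most
\[
4\Omega(\Lambda^{2i+2})\min(1,\Lambda^{i+1}\delta)\le32\,\Omega(\Lambda^{2i+2})\min(1,\Lambda^{2i+2}/\lambda)\le32\,\Omega(\lambda),
\]
where the last step uses the two monotonicity assumptions in \eqref{eq:Omega}.

We claim that each of $K_1$ and $K_2$ is a sum of kernels $K^{(r)}$, indexed by distinct powers $r$ of $2$, which are supported within distance $2r$ of the diagonal and satisfy
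\[
\int\|K^{(r)}(x,y)-K^{(r)}(x,y')\|\,dx\le2\delta/r .
\]
Summing over $r\ge\lambda\delta/4$ then gives $C_\lambda(T_1)+C_\lambda(T_2)\lesssim1/\lambda$. For $K_2$, group the terms with given $(i,s)$, take $r=2^{-s}h_i$, and use (b) and (c).

For $K_1$, group the terms with given $(i,k)$, and take $r=Lh_i$ with $L=2^{N-k+1}$. Let $\varepsilon_k$ be the $k$-th Rademacher function. Then $\Delta_kG(j)=L^{-1}\varepsilon_k(j)\sum_{j'}\varepsilon_k(j')G(j')$, where $j'$ runs over the dyadic block of $L$ integers containing $j$. Thus
\[
K^{(r)}(x,y)=\gamma_k\sum_{|w|=i}\sum_{l}\Phi_{w,l}(x)\psi^0_{w,l}(y),
\]
where $\Phi_{w,l}=\varepsilon_k(j)\varepsilon_k(l-\sigma)/r$ on $E_{w,\sigma,j}$ if $l-\sigma$ lies in the block of $j$, and $\Phi_{w,l}=0$ elsewhere. In particular $\Phi_{w,-1}=\Phi_{w,P}=0$, and the support condition holds. On $\bigcup_jE_{w,\sigma,j}$, the integral of $|\Phi_{w,l}|$ is at most $2^{-N-2}$, and $\Phi_{w,l}=\Phi_{w,l-1}$ unless $L/2$ divides $l-\sigma$. The exception occurs for $2^{N+1}/L$ values of $\sigma$, so $\|\Phi_{w,l}-\Phi_{w,l-1}\|_1\le1/L$. As a function of $y$, the double sum passes affinely from $\Phi_{w,l-1}$ to $\Phi_{w,l}$ on an interval of length $h_i/2$, and is constant between such intervals. It is therefore Lipschitz with values in $L_1(\R)$, with constant $2/r$. This proves the claim.
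\end{proof}

\subsection{Failure of every splitting}

\begin{proposition}\label{prop:fail}
For every $B\ge1$ one can choose $N$ and $n$ so that every decomposition $f=f_c+f_r$ into locally integrable functions satisfies
\[
\|Tf_c\|_{1,\infty}+\|T(f_r^*)\|_{1,\infty}>B .
\]
\end{proposition}

\begin{proof}
Take $N$ from Lemma \ref{lem:stage} with $A=72B$. By \eqref{eq:Omega}, $\sum_i\Omega(\Lambda^{2i+2})=\infty$, so we can choose $n$ with $\sum_{i<n}\omega_i\ge2^mB$. Suppose that the conclusion fails for some decomposition.

Let $e_0,\dots,e_N$ be the basis of $\C^{N+1}$. For $|w|=i<n$ and $0\le k\le N$, consider the isometries $V_{w,k}:\xi\mapsto e_k\otimes N^{-i/2}v_w\otimes\xi$, defined on $(\C^N)^{\otimes(n-i)}$, and write $V_w=V_{w,0}$. Put
\[
F^s_w(l)=\kappa_i\,V_w^*\Big(\int f_c\,\psi^s_{w,l}\Big)V_w\in M_N\otimes M_N^{\otimes(n-i-1)} .
\]
By \eqref{eq:fmass}, the same expression with $f$ in place of $f_c$ equals $\rho_l\otimes1$. For $0\le\sigma,j<2^N$, put
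\[
F_{w,\sigma}(j)=F^0_w(\sigma+j),\qquad F'_{w,\sigma}(j)=\big(\rho_{\sigma+j}\otimes1-F_{w,\sigma}(j)\big)^* ,
\]
so that $F'_{w,\sigma}$ is obtained from $f_r^*$ as $F_{w,\sigma}$ is from $f_c$. Multiplying by contractions does not increase singular values. Hence, for $X\in\M$ and any contraction $W$,
\begin{equation}\label{eq:compress}
\tau\{|X|>t\}\ge N^{-i}\tr\{|WXV_w|>t\}.
\end{equation}
We apply this to each of the three parts of $T$. Averages in $w$ are taken over the words of length $i$.

\emph{The third part.} On $D^s_{w,l}$, which has length $\omega_iN^iP^{-i-1}$, we have $V_w^*(Tf_c)V_w=F^0_w(l)-F^s_w(l)$. The weak type bound at height $1$ gives
\[
\sum_{i<n}\omega_i\eta_i\le B,\qquad\text{where}\quad\eta_i=\sum_{s=1}^m\avg_{w,l}\tr\{|F^0_w(l)-F^s_w(l)|>1\}.
\]
By the choice of $n$, there is an $i$ with $\eta_i\le2^{-m}$. We fix it from now on.

\emph{The second part.} On the right quarter of $2^{-s}J_{w,l}$, which has length $2^{-s}h_i/4$, we have $V_w^*(Tf_c)V_w=2^sH^iF^s_w(l)$. Since $P^{i+1}h_iN^{-i}=H^{-i}$, the bound at height $2^mH^i$ gives
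\[
\sum_{s=0}^m2^{m-s}\avg_{w,l}\tr\{|F^s_w(l)|>2^{m-s}\}\le4B .
\]
For real $x\ge0$ we have $x\wedge2^m\le2+\sum_{s=0}^m2^{m-s+1}\chi_{\{x>2^{m-s+1}\}}$. Applying \eqref{eq:subadd} to $F^0_w=F^s_w+(F^0_w-F^s_w)$, we get
\[
\avg_{w,l}\tr\big(|F^0_w(l)|\wedge2^m\big)\le2+2(4B+2^m\eta_i)\le12B .
\]
Each $l$ has at most $2^N$ representations as $\sigma+j$, and $2^m=8^N$. Therefore
\begin{equation}\label{eq:avg1}
\avg_{w,\sigma,j}\tr\big(|F_{w,\sigma}(j)|\wedge8^N\big)\le24B .
\end{equation}

\emph{The first part.} Let $W$ be the column $(V_{w,k}^*)_{1\le k\le N}$, which is a contraction. Since $V_{w,k}^*\gamma_{k'}=\delta_{kk'}V_w^*$, on $E_{w,\sigma,j}$ we have $|W(Tf_c)V_w|=H^iS(F_{w,\sigma})(j)$, and likewise for $f_r^*$ and $F'_{w,\sigma}$. There are $P^i4^N$ such sets, each of length $\Lambda^{-i}4^{-N}/8$. The bound at height $tH^i$ gives
\[
\avg_{w,\sigma,j}\Big(\tr\{S(F_{w,\sigma})(j)>t\}+\tr\{S(F'_{w,\sigma})(j)>t\}\Big)\le\frac{8B}t .
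\]
The left side is also at most $2$. Integrating over $0<t<N^2$,
\begin{equation}\label{eq:avg2}
\avg_{w,\sigma,j}\Big(\tr\big(S(F_{w,\sigma})(j)\wedge N^2\big)+\tr\big(S(F'_{w,\sigma})(j)\wedge N^2\big)\Big)\le20B\log N .
\end{equation}

By Markov's inequality, there is a pair $(w,\sigma)$ for which the averages in $j$ in \eqref{eq:avg1} and \eqref{eq:avg2} are at most $72B$ and $60B\log N$ respectively. After conjugation by the diagonal unitary that takes $\rho_{\sigma+j}$ to $\rho_j$, the function $F_{w,\sigma}$ contradicts Lemma \ref{lem:stage}.
\end{proof}

\begin{theorem}\label{thm:counter}
Let $\Omega$ satisfy \eqref{eq:Omega} and let $\M=B(\ell_2)$. There is a bounded kernel $K:\R\times\R\to\M$ with self-adjoint values such that the associated left and right operators $T_c$ and $T_r$ are bounded on $L_2(\A)$, satisfy $C_\lambda\le\Omega(\lambda)$ for all $\lambda\ge2$, and
\[
\sup_{f\in\mathcal S,\ \|f\|_1=1}\ \inf_{f=f_c+f_r}\ \|T_cf_c\|_{1,\infty}+\|T_rf_r\|_{1,\infty}=\infty .
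\]
The infimum runs over all $f_c,f_r\in L_1(\A)+L_2(\A)$.
\end{theorem}

\begin{proof}
For $\nu\ge1$, let $\M_\nu$, $K^\nu$ and $f^\nu$ be given by Proposition \ref{prop:fail} with $B=4^\nu$. Multiplying the trace by a constant does not affect \eqref{eq:W}, so we may give the matrix algebra $\M_\nu$ its usual trace. Replacing $K^\nu(x,y)$ by $R^{-1}K^\nu(x/R,y/R)$ and dilating $f^\nu$ accordingly changes neither the operator norm, nor $C_\lambda$, nor the ratio of the two sides of \eqref{eq:W}. So we may also assume that $\|K^\nu\|_\infty\le1$.

Place the $\M_\nu$ as diagonal blocks of $B(\ell_2)$, with units $\pi_\nu$, and put $K=c\sum_\nu2^{-\nu}K^\nu$. Left multiplication acts on each column separately, so this embedding preserves the $L_2$ bounds. By \eqref{eq:Omega}, $1/\lambda\le\Omega(\lambda)/(2\Omega(2))$. Hence Lemma \ref{lem:regular} gives the required bounds for $c>0$ small enough. Since $\pi_\nu$ commutes with $K$, compressing a decomposition of $f^\nu$ by $\pi_\nu$ shows that the infimum for $f^\nu$ is at least $c\,2^\nu\|f^\nu\|_1$.
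\end{proof}

\begin{remark}
By \cite{CR23}, these operators map $\mathrm H_1^c(\A)$ and $\mathrm H_1^r(\A)$ respectively into $L_1(\A)$. For $\Omega(\lambda)=1/\log(e\lambda)$ they also satisfy, up to a constant factor, the hypothesis of Theorem \ref{thm:height}. In that case each height has a good splitting, but no splitting is good for all heights.
\end{remark}

\begin{remark}
Theorem \ref{thm:counter} shows that \eqref{eq:D} is optimal among conditions on the H\"ormander constants. The kernel does not satisfy the size bound $\|K(x,y)\|\le C/|x-y|$, which is not assumed in \cite{CR23} either, and we do not know whether \eqref{eq:D} can be weakened under pointwise bounds. We also do not know whether Theorem \ref{thm:height} holds under the H\"ormander condition alone. That would contain the scalar non-convolution problem, which is left open in \cite{HWWX26}.
\end{remark}

\appendix
\section{Proof of Lemma \ref{lem:stage}}\label{app}

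Fix an integer $M$ with $\frac4{\pi^2}(\log M-1)>14\pi A$, and let $N=MR$. We assume that $F$ exists and reach a contradiction for large $R$. Below, $o(1)$ denotes a quantity that tends to $0$ as $R\to\infty$, uniformly in $\mathcal N$ and $F$. Put $t=N^2$.

\emph{Step 1: reduction to $\|F\|_1\le A$.} Let $F''=F\chi_{(8^N,\infty)}(|F|)$. The supremum of the right supports of its $2^N$ values has trace at most $2^NA8^{-N}=A4^{-N}$, and the same is true of the left supports. By \eqref{eq:subadd} applied to columns, replacing $F$ by $F-F''$ raises the distribution functions of $S(F)$ and $S((\rho-F)^*)$ by at most $A4^{-N}$. Since $2t4^{-N}\le\log N$, we may assume that
\[
\|F\|_1\le A,\qquad\varphi(S(u)\wedge t)\le2A\log N\quad\text{for }u\in\{F,(\rho-F)^*\}.
\]

\emph{Step 2: integrable square functions.} Apply Lemma \ref{lem:CZ} to $F$ at height $t$. It gives $g$ and $(q_k)$ with $\|g\|_1\le2A$, $\|g\|_2^2\le16tA$ and $\varphi(1-q)\le2A/t$. The map
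\[
\Pi u=\sum_{k\in\Z}q_{k-1}(\Delta_ku)q_{k-1}
\]
is an orthogonal projection on $L_2$ which commutes with adjoints, and $\Pi F=\Pi g$. Lemma \ref{lem:split} applies to $u-\Pi u$ and gives $\|u-\Pi u\|_1\le2(2A/t)^{1/2}\|u\|_2$. Taking $u=g$, and then $u=\rho$ with $\|\rho\|_2^2=N$, we get
\begin{equation}\label{eq:Pi}
\|\Pi F\|_1\le14A,\qquad\|\rho-\Pi\rho\|_1=o(1).
\end{equation}
Now let $u$ be $F$ or $(\rho-F)^*$, so that $\|\Pi u\|_2\le5(tA)^{1/2}$. The projection $e=q\wedge\chi_{[0,t]}(S(u))$ satisfies $\varphi(1-e)\le2A(1+\log N)/t$. Let $X$ be the column $(q_{k-1}(\Delta_ku)q_{k-1})_{1\le k\le N}$, whose modulus is $S(\Pi u)$. As $Xe=(q_{k-1}(\Delta_ku)e)_k$, we have
\[
\|Xe\|_1\le\|S(u)e\|_1\le\varphi(S(u)\wedge t),\qquad\|X(1-e)\|_1\le\|\Pi u\|_2\,\varphi(1-e)^{1/2}.
\]
Consequently
\begin{equation}\label{eq:S1}
\|S(\Pi F)\|_1+\|S((\Pi\rho-\Pi F)^*)\|_1\lesssim A\log N .
\end{equation}

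\emph{Step 3: $\Pi F$ behaves like a triangular part of $\rho$.} Let $e_1,\dots,e_N$ be the basis of $\C^N$, and let $\varepsilon_k$ be the Rademacher functions on $[0,1)$, extended by $0$. The vectors
\[
y_a=R^{-1/2}\sum_{(a-1)R<k\le aR}\varepsilon_ke_k,\qquad1\le a\le M,
\]
are orthonormal at each point of $[0,1)$. Put $L_{ab}(u)=\varphi\big((y_by_a^*\otimes1)u\big)$. Then $|L_{ab}(u)|\le\|u\|_1$ and $L_{ab}(u)=\overline{L_{ba}(u^*)}$.

If $a<b$ and $(b-1)R<k\le bR$, then $\varepsilon_ke_ky_a^*$ is a martingale difference of index $k$. The row formed by these $R$ functions has norm $\|\sum_ke_ke_k^*\|^{1/2}=1$. Hence
\[
|L_{ab}(u)|=R^{-1/2}\Big|\sum_k\varphi\big((\varepsilon_ke_ky_a^*\otimes1)\Delta_ku\big)\Big|\le R^{-1/2}\|S(u)\|_1\qquad(a<b).
\]
Together with \eqref{eq:Pi} and \eqref{eq:S1}, this yields
\begin{equation}\label{eq:tri}
L_{ab}(\Pi F)=\begin{cases}o(1)&\text{if }a<b,\\L_{ab}(\rho)+o(1)&\text{if }a>b.\end{cases}
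\end{equation}

\emph{Step 4: testing against the Hilbert matrix.} Let $v$ be the step function $j\mapsto v_j$, and let $\theta$ be the $1$-periodic function equal to $\varepsilon_1(x)\exp(-2\pi\mathrm ix)$ on $[0,1)$. Its mean is $2/(\pi\mathrm i)$. The $k$-th coordinate of $v(x)$ differs from $\exp(2\pi\mathrm i\,2^{k-1}x)$ by at most $\pi2^{k-N}$. So on $[0,1)$
\[
\Big|R^{-1/2}v(x)^*y_a(x)-\frac1R\sum_{(a-1)R<k\le aR}\theta(2^{k-1}x)\Big|\le\frac{2\pi}R .
\]
The doubling map preserves Lebesgue measure and is ergodic. By the mean ergodic theorem, $R^{-1/2}v^*y_a\to2/(\pi\mathrm i)$ in $L_2[0,1)$. Therefore
\[
L_{ab}(\rho)=\frac1N\int_0^1(v^*y_b)\,\overline{(v^*y_a)}\,dx=\frac4{\pi^2M}+o(1).
\]
By Hilbert's inequality, $\sum_{a\ne b}y_by_a^*/(a-b)$ has norm at most $\pi$. Using \eqref{eq:Pi} and \eqref{eq:tri},
\[
14\pi A\ge\Big|\sum_{a\ne b}\frac{L_{ab}(\Pi F)}{a-b}\Big|=\frac4{\pi^2M}\sum_{a>b}\frac1{a-b}+o(1)\ge\frac4{\pi^2}(\log M-1)+o(1).
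\]
For large $R$ this contradicts the choice of $M$. \qed

\end{document}
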